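# An elementary proof of asymptotic optimality for ergodic control of multi-class $M/M/N+M$ queues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arapostathis, Biswas and Pang proved that, in the Halfin–Whitt regime, the optimal long-run average cost of a multi-class many-server queue with abandonment converges to that of the limiting controlled diffusion. We give a short proof of this theorem. The drift contracts an asymmetric weighted $\ell^1$ distance when the controls at two states are suitably matched. This one inequality gives moment bounds under all policies and, by Banach's fixed point theorem, a smooth approximate solution of the ergodic Hamilton–Jacobi–Bellman (HJB) equation. Dynkin's formula then yields both the lower and the upper bound. The proof needs no elliptic regularity theory, invariant measures or weak convergence. It also removes the convexity assumption on the running cost.

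*Key words:* many-server queues, abandonment, Halfin–Whitt regime, ergodic control, asymptotic optimality, contraction.

## 1. Introduction

When several classes of impatient customers share a pool of servers, a scheduler must decide who waits. For a large, critically loaded pool, the regime of Halfin and Whitt [14], this problem is approximated by the control of a diffusion. Atar, Mandelbaum and Reiman [8] justified the approximation for discounted costs and raised the question for long-run average costs. That case is harder, because convergence on bounded time intervals says nothing about a long-run average.

Arapostathis, Biswas and Pang [2] answered the question. Let $\hat V^n$ be the optimal diffusion-scaled cost with $n$ servers, and let $\varrho_*$ be the optimal cost for the diffusion. Their Theorem 2.1 gives $\liminf_n\hat V^n\ge\varrho_*$ for locally Lipschitz running costs with polynomial upper and lower bounds. Their Theorem 2.2 gives $\limsup_n\hat V^n\le\varrho_*$ if the cost is also convex. In this article we prove both statements by one argument, for every nonnegative continuous cost of polynomial growth.

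### 1.1. Contributions and comparisons

In [2], the lower bound comes from identifying limits of mean empirical measures as ergodic occupation measures. The upper bound uses a theory of the ergodic HJB equation built on Harnack and Sobolev estimates, together with the stability theorem of Dieker and Gao [12]. It also needs a spatial truncation that produces continuous near-optimal controls, and a separate stability analysis of the resulting policies. Later work on related models follows the same plan [4, 6].

Arapostathis, Hmedi and Pang [5] subsequently proved that the model is stable uniformly over stationary Markov policies. As they observe, this makes the theory in [3, Chapter 3] available. That route removes the stability difficulties but still rests on elliptic estimates and the ergodic theory of diffusions. Our proof avoids both. It has three steps:

- a two-point inequality for the drift, proved by checking two cases;
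- a fixed point argument that turns this inequality into a bounded $C^2$ approximate solution of the HJB equation;
- Dynkin's formula for this function, applied to the queues and to the diffusion alike.

Several ingredients have precedents. Our distance is an unsmoothed form of the weighted sum of workload and idleness used in [5], which builds on test functions of Gamarnik and Stolyar [13]. Lemma 3.2 is thus a variant of the stability results in [5], with a short proof. Deducing Lipschitz bounds on value functions from a contraction is the method of asymptotic flatness [3, Chapter 7]. The idea of letting the second state use a different control appears in the nonexpansiveness condition of Quincampoix and Renault [16]. Our fixed point equation is a semi-Lagrangian scheme in the tradition of [10]; a related scheme with the heat kernel is studied in [11].

Inserting a solution of the HJB equation into the generator of the discrete system is the method of Ata and Gurvich [7] and of Braverman, Gurvich and Huang [9]. The closest work for ergodic costs is by Abeille, Bouchard and Croissant [1]. They treat bounded rewards and a constant jump intensity, assume a contraction under a common control, and use Hölder estimates for the Hessian of an exact solution.

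What appears to be new is the two-point inequality for this model (Lemma 3.1), and its combination with the Brownian resolvent to bypass exact solutions altogether (Proposition 4.1). The HJB theory for general diffusions in [2, Section 3] is of independent interest, and we neither use nor reprove it.

### 1.2. Organization

Section 2 describes the model and states the theorem. Section 3 proves the contraction inequality and the moment bound. Section 4 constructs the approximate solution, and Section 5 completes the proof.

### 1.3. Notation

For $x\in\mathbb R^d$, let $|x|:=\sum_i|x_i|$ and $\langle x\rangle:=1+|x|$. Inequalities between vectors, and the positive and negative parts $x^\pm$, are taken coordinatewise. The unit vectors are $e_i$, and $e:=(1,\dots,1)$. The space $C_b^2$ consists of the $C^2$ functions on $\mathbb R^d$ that are bounded together with their first and second derivatives.

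Constants $C$ may change from line to line. They never depend on $n$, the state, the control, or the step size $h$ introduced below. We write $o(1)$ for a sequence of constants that tends to $0$ as $n\to\infty$.

## 2. The controlled system and the main result

### 2.1. The many-server model

The $n$th system has $n$ servers and $d$ classes. Class $i$ has arrival rate $\lambda_i^n$, service rate $\mu_i^n$ and abandonment rate $\gamma_i^n$. We assume that

$$
\frac{\lambda_i^n-n\lambda_i}{\sqrt n}\to\hat\lambda_i,\qquad
\sqrt n\,(\mu_i^n-\mu_i)\to\hat\mu_i,\qquad
\gamma_i^n\to\gamma_i, \tag{2.1}
$$

where $\lambda_i,\mu_i,\gamma_i>0$, the limits $\hat\lambda_i,\hat\mu_i$ are arbitrary real numbers, and the loads $\rho_i:=\lambda_i/\mu_i$ sum to $1$.

Let $X_i^n$, $Z_i^n$ and $Q_i^n=X_i^n-Z_i^n$ count the class-$i$ customers in the system, in service and waiting. With independent unit-rate Poisson processes $A_i^n,S_i^n,R_i^n$ and a deterministic initial state,

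$$
X_i^n(t)=X_i^n(0)+A_i^n(\lambda_i^nt)-S_i^n\Big(\mu_i^n\int_0^tZ_i^n(s)\,ds\Big)-R_i^n\Big(\gamma_i^n\int_0^tQ_i^n(s)\,ds\Big). \tag{2.2}
$$

A policy $Z^n$ is *admissible* if it is nonanticipative, as in [2, Section 2.1], and work-conserving:

$$
Z^n(t)\in\mathbb Z_+^d,\qquad Z^n(t)\le X^n(t),\qquad e\cdot Z^n(t)=(e\cdot X^n(t))\wedge n .
$$

Preemption and dependence on the whole past are allowed. We use only two standard features of this setup (see [2, 8, 15]). First, the $3d$ counting processes in (2.2) have no common jumps, and each becomes a martingale when its argument is subtracted. Second, every work-conserving feedback rule $Z^n(t)=z(X^n(t))$ is admissible.

### 2.2. The ergodic control problems

Set $\hat X^n:=(X^n-n\rho)/\sqrt n$ and $\hat Q^n:=Q^n/\sqrt n$. The scaled state space is $\mathcal X^n:=n^{-1/2}(\mathbb Z_+^d-n\rho)$. We regard the vector of queue lengths as the control, and define

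$$
\begin{aligned}
\mathcal Q(x)&:=\{q\in\mathbb R_+^d:\ e\cdot q=(e\cdot x)^+\}, && x\in\mathbb R^d,\\
\mathcal Q^n(x)&:=\{q\in\mathcal Q(x)\cap n^{-1/2}\mathbb Z^d:\ q\le x+\sqrt n\,\rho\}, && x\in\mathcal X^n .
\end{aligned}
$$

Work conservation says exactly that $\hat Q^n(t)$ lies in the finite nonempty set $\mathcal Q^n(\hat X^n(t))$. Note that $|q|\le|x|$ for $q\in\mathcal Q(x)$.

The running cost is a continuous function $r:\mathbb R_+^d\to\mathbb R_+$ with

$$
r(q)\le C\langle q\rangle^m\qquad\text{for some }m\ge1. \tag{2.3}
$$

For $\hat X^n(0)=x$, the value of the $n$th system is

$$
\hat V^n(x):=\inf\ \limsup_{T\to\infty}\frac1T\,\mathbb E\int_0^Tr(\hat Q^n(t))\,dt, \tag{2.4}
$$

where the infimum is over admissible policies.

Let $\ell_i^n:=(\lambda_i^n-n\rho_i\mu_i^n)/\sqrt n$ and $\ell_i:=\lim_n\ell_i^n=\hat\lambda_i-\rho_i\hat\mu_i$. (The expression printed for this limit in [2] has a stray factor $1/\mu_i$.) Define

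$$
b_i(x,q):=\ell_i-\mu_ix_i+(\mu_i-\gamma_i)q_i,\qquad \Sigma:=\operatorname{diag}\big(\sqrt{2\lambda_1},\dots,\sqrt{2\lambda_d}\big).
$$

The limiting diffusion is

$$
dX_t=b(X_t,Q_t)\,dt+\Sigma\,dW_t,\qquad Q_t=(e\cdot X_t)^+U_t,\qquad X_0=x. \tag{2.5}
$$

Here $W$ is a standard Brownian motion. An admissible control $U$ is a measurable nonanticipative process with values in $\mathcal S:=\{u\in\mathbb R_+^d:e\cdot u=1\}$. The value $\varrho_*(x)$ is defined as in (2.4), with $Q_t$ in place of $\hat Q^n(t)$.

**Theorem 2.1.** *Assume (2.1), and let $r$ be continuous and satisfy (2.3). Then $\varrho_*(x)$ is a finite constant $\varrho_*$, and*

$$
\lim_{n\to\infty}\ \sup_{x\in\mathcal X^n}\big|\hat V^n(x)-\varrho_*\big|=0 .
$$

In particular, $\hat V^n(\hat X^n(0))\to\varrho_*(x)$ whenever $\hat X^n(0)\to x$. Theorem 2.1 therefore contains Theorems 2.1 and 2.2 of [2]. It is proved in Section 5.

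### 2.3. The generators

We treat the diffusion as the system with index $n=\infty$. Thus $(\hat X^\infty,\hat Q^\infty):=(X,Q)$, $\mathcal X^\infty:=\mathbb R^d$, $\mathcal Q^\infty:=\mathcal Q$ and $\hat V^\infty(x):=\varrho_*(x)$. Its generator is

$$
L_\infty^qf(x):=\mathcal Af(x)+b(x,q)\cdot\nabla f(x),\qquad \mathcal A:=\sum_i\lambda_i\partial_{ii}.
$$

For finite $n$, define $b^n$ like $b$, using $\ell_i^n,\mu_i^n,\gamma_i^n$. By (2.1),

$$
|b(x,q)|\le C\langle x\rangle,\qquad |b^n(x,q)-b(x,q)|\le o(1)\langle x\rangle\qquad\text{for }q\in\mathcal Q(x). \tag{2.6}
$$

The process $\hat X^n$ jumps by $e_i/\sqrt n$ at rate $\lambda_i^n$, and by $-e_i/\sqrt n$ at rate $\mu_i^nZ_i^n+\gamma_i^nQ_i^n=\lambda_i^n-\sqrt n\,b_i^n(\hat X^n,\hat Q^n)$. Its generator is therefore

$$
L_n^qf(x):=\sum_i\lambda_i^n\Big[f\big(x+\tfrac{e_i}{\sqrt n}\big)-2f(x)+f\big(x-\tfrac{e_i}{\sqrt n}\big)\Big]+\sum_i\sqrt n\,b_i^n(x,q)\Big[f(x)-f\big(x-\tfrac{e_i}{\sqrt n}\big)\Big].
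$$

For $f\in C^2$, the mean value theorem gives points $\xi^i,\eta^i$ within distance $n^{-1/2}$ of $x$ such that

$$
L_n^qf(x)=\sum_i\frac{\lambda_i^n}{n}\,\partial_{ii}f(\xi^i)+\sum_ib_i^n(x,q)\,\partial_if(\eta^i). \tag{2.7}
$$

Under any admissible control, $\sup_{t\le T}|\hat X^n(t)|$ has moments of all orders. For finite $n$ this holds because the population is at most its initial value plus the arrivals. For $n=\infty$ it follows from Gronwall's inequality. Hence Dynkin's formula

$$
\mathbb Ef(\hat X^n(T))-f(\hat X^n(0))=\mathbb E\int_0^TL_n^{\hat Q^n(t)}f(\hat X^n(t))\,dt \tag{2.8}
$$

holds for all $n\le\infty$ and all $f\in C^2$ whose derivatives up to order two grow at most polynomially.

Finally, let $P_tf(x):=\mathbb Ef(x+\Sigma W_t)$. If $f$ is Lipschitz and $t>0$, then $P_tf$ is smooth, and

$$
\partial_tP_tf=\mathcal AP_tf,\qquad \|\nabla P_tf\|_\infty\le C\operatorname{Lip}(f),\qquad \|\nabla^2P_tf\|_\infty\le Ct^{-1/2}\operatorname{Lip}(f). \tag{2.9}
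$$

For the last bound, put one derivative on $f$ and the other on the Gaussian density.

## 3. A contraction property of the drift

Let $\kappa:=\min_i\mu_i/\gamma_i$, and define

$$
\psi(t):=t^++\kappa t^-,\qquad N(y):=\sum_i\frac{\psi(y_i)}{\mu_i},\qquad \theta:=\max_i\psi\Big(1-\frac{\gamma_i}{\mu_i}\Big).
$$

The functions $\psi$ and $N$ are subadditive and positively homogeneous, and $C^{-1}|y|\le N(y)\le C|y|$. In particular, $N$ is convex and Lipschitz.

The choice of $\kappa$ ensures that $\theta<1$. Indeed, the $i$th term in the maximum equals $1-\gamma_i/\mu_i$ if $\gamma_i\le\mu_i$, and otherwise it equals $\kappa(\gamma_i/\mu_i-1)\le1-\kappa$. Put

$$
c:=(1-\theta)\min_i(\mu_i\wedge\gamma_i),\qquad h_0:=1/\max_i(1\vee\mu_i\vee\gamma_i).
$$

**Lemma 3.1.** *For all $x,x'\in\mathbb R^d$ and $q\in\mathcal Q(x)$, there is $q'\in\mathcal Q(x')$ such that $|q-q'|\le|x-x'|$ and*

$$
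N\big(x+hb(x,q)-x'-hb(x',q')\big)\le(1-ch)\,N(x-x')\qquad\text{for }0<h\le h_0. \tag{3.1}
$$

*Proof.* Let $y:=x-x'$ and $\Delta:=(e\cdot x)^+-(e\cdot x')^+$. Since $\Delta$ lies between $0$ and $e\cdot y$, we have $-|y^-|\le\Delta\le|y^+|$. We take $q':=q-w$ with $w\le q$ and $e\cdot w=\Delta$, so that $q'\in\mathcal Q(x')$. The left side of (3.1) is then $N(z)$, where

$$
z_i=(1-h\mu_i)y_i+h(\mu_i-\gamma_i)w_i .
$$

If $\Delta>0$, shorten all queues in proportion. That is, take $w:=\Delta q/|q|$, which satisfies $0\le w\le q$ because $\Delta\le|q|$. By subadditivity and $\Delta\le|y^+|\le\sum_i\psi(y_i)$,

$$
N(z)\le N(y)-h\sum_i\psi(y_i)+h\theta\Delta\le N(y)-h(1-\theta)\sum_i\psi(y_i)\le(1-ch)N(y).
$$

If $\Delta\le0$, lengthen only the queues of classes with $x_i'>x_i$. That is, take $w:=-sy^-$, where $s\in[0,1]$ satisfies $s|y^-|=-\Delta$. Then

$$
z_i=(1-h\mu_i)\,y_i\ \text{ if }y_i\ge0,\qquad z_i=\big(1-h[(1-s)\mu_i+s\gamma_i]\big)\,y_i\ \text{ if }y_i<0 .
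$$

Each coordinate of $y$ is multiplied by a factor in $[0,1-ch]$, and (3.1) follows.

In both cases $|w|=|\Delta|\le|y|$. ∎

The special case $x'=0$ gives stability under every policy.

**Lemma 3.2.** *For each $p\ge2$ there are finite constants $n_0$ and $C_0$ such that*

$$
\limsup_{T\to\infty}\frac1T\,\mathbb E\int_0^T\langle\hat X^n(t)\rangle^p\,dt\le C_0
$$

*for all $n_0\le n\le\infty$, all initial states and all admissible controls.*

*Proof.* The function $\Phi:=1+P_1N$ is smooth and convex, and its first and second derivatives are bounded by (2.9). Jensen's inequality and subadditivity give $1+N\le\Phi\le C+N$, so $\Phi(x)$ is comparable to $\langle x\rangle$.

Take $x'=0$ in Lemma 3.1. Then $q'=0$ and $b(0,0)=\ell$, so $N(x+h_0b(x,q))\le(1-ch_0)N(x)+C$. By convexity,

$$
b(x,q)\cdot\nabla\Phi(x)\le\frac{\Phi(x+h_0b(x,q))-\Phi(x)}{h_0}\le C-c\,\Phi(x)\qquad\text{for all }q\in\mathcal Q(x).
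$$

The first and second derivatives of $\Phi^p$ are bounded by $C\langle x\rangle^{p-1}$. Hence (2.6) and (2.7) give

$$
L_n^q\Phi^p\le b\cdot\nabla\Phi^p+C\Phi^{p-1}+o(1)\Phi^p\le-(pc-o(1))\,\Phi^p+C\Phi^{p-1}.
$$

The same holds for $n=\infty$ without the $o(1)$ terms. Since $p\ge2$, we obtain $L_n^q\Phi^p\le C-c\,\Phi^p$ for all large $n$, including $n=\infty$. Apply (2.8) to $\Phi^p\ge0$, divide by $T$, and let $T\to\infty$. ∎

## 4. Approximate solutions of the HJB equation

From now on $p:=m+1\ge2$. For $n\le\infty$, define

$$
\mathcal H_nf(x):=\min_{q\in\mathcal Q^n(x)}\big[L_n^qf(x)+r(q)\big],\qquad x\in\mathcal X^n .
$$

The ergodic HJB equation is $\mathcal H_\infty g=\varrho$. In view of Lemma 3.2, it suffices to solve it up to a small multiple of $\langle x\rangle^p$. To do so, we replace the drift term by a difference quotient and add a small discount.

**Proposition 4.1.** *For every $\varepsilon>0$ there are $g\in C_b^2$ and $\varrho\in\mathbb R$ such that*

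$$
|\mathcal H_\infty g(x)-\varrho|\le\varepsilon\langle x\rangle^p\qquad\text{for all }x\in\mathbb R^d. \tag{4.1}
$$

*Proof.* Since $p>m$, there is a bounded Lipschitz function $\tilde r$ with $|r(q)-\tilde r(q)|\le\frac\varepsilon2\langle q\rangle^p$. To obtain it, cut $r$ off continuously outside a large ball and approximate the result uniformly. Replacing $r$ by $\tilde r$ changes $\mathcal H_\infty g(x)$ by at most $\frac\varepsilon2\langle x\rangle^p$, for any $g$. We may therefore assume that $r$ is bounded and Lipschitz.

Choose $K>0$ with $\operatorname{Lip}(r)|y|\le cKN(y)$ for all $y$. Let $\mathcal K$ be the set of bounded functions $f:\mathbb R^d\to\mathbb R$ satisfying

$$
f(x')-f(x)\le KN(x-x')\qquad\text{for all }x,x' .
$$

This set is nonempty and complete in the supremum norm, and its members have a common Lipschitz constant. For $0<h\le h_0$, define

$$
Df(x):=\min_{q\in\mathcal Q(x)}\big[h\,r(q)+f(x+hb(x,q))\big],\qquad Gf:=\frac1h\int_0^\infty\mathrm e^{-(h+1/h)t}\,P_tf\,dt .
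$$

The operator $D$ maps $\mathcal K$ into itself. Indeed, $Df$ is bounded for $f\in\mathcal K$. If $q$ attains the minimum at $x$ and $q'$ is given by Lemma 3.1, then

$$
Df(x')-Df(x)\le h\operatorname{Lip}(r)|x-x'|+K(1-ch)N(x-x')\le KN(x-x').
$$

Also, $D$ does not increase distances in the supremum norm. The operator $G$ is convolution with a positive measure of mass $(1+h^2)^{-1}$, so it maps $\mathcal K$ into itself and is a strict contraction. By Banach's theorem, there is $g\in\mathcal K$ with $g=GDg$.

Apply (2.9) to $Dg\in\mathcal K$ and differentiate under the integral. This shows that $g\in C_b^2$, with

$$
\|\nabla^2g\|_\infty\le\frac Ch\int_0^\infty\mathrm e^{-t/h}\,t^{-1/2}\,dt\le Ch^{-1/2}. \tag{4.2}
$$

Integration by parts in $t$ gives $\mathcal Ag=(h+h^{-1})g-h^{-1}Dg$, which is the identity

$$
\mathcal Ag(x)+\min_{q\in\mathcal Q(x)}\Big[\frac{g(x+hb(x,q))-g(x)}{h}+r(q)\Big]=h\,g(x).
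$$

By Taylor's formula, (2.6) and (4.2), the difference quotient is within $C\sqrt h\,\langle x\rangle^2$ of $b(x,q)\cdot\nabla g(x)$. Since $g\in\mathcal K$, the right side is within $Ch|x|$ of $\varrho:=hg(0)$. Thus

$$
|\mathcal H_\infty g(x)-\varrho|\le C\sqrt h\,\langle x\rangle^2,
$$

with $C$ independent of $h$. Taking $h$ small proves (4.1). ∎

The next lemma shows that the same pair $(g,\varrho)$ serves for the queues.

**Lemma 4.1.** *If $g\in C_b^2$, then*

$$
\lim_{n\to\infty}\ \sup_{x\in\mathcal X^n}\ \langle x\rangle^{-p}\,\big|\mathcal H_ng(x)-\mathcal H_\infty g(x)\big|=0 .
$$

*Proof.* By (2.3), (2.6) and (2.7), we have $|\mathcal H_ng(x)|\le C\langle x\rangle^m$ for all $n\le\infty$. Since $p>m$, it suffices to prove uniform convergence over $x\in\mathcal X^n$ with $|x|\le k$, for each fixed $k$.

For such $x$, (2.6) and (2.7) show that $L_n^qg(x)-L_\infty^qg(x)\to0$ uniformly in $x$ and $q\in\mathcal Q(x)$. Moreover, $L_\infty^qg(x)+r(q)$ is uniformly continuous in $(x,q)$ on bounded sets. As $\mathcal Q^n(x)\subset\mathcal Q(x)$, it remains to show that every $q\in\mathcal Q(x)$ is within $o(1)$ of $\mathcal Q^n(x)$.

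As in [2, 8], round the first $d-1$ coordinates of $q$ down to multiples of $n^{-1/2}$, and add the remainders to the last coordinate. Since $e\cdot x\in n^{-1/2}\mathbb Z$, this gives a point $\tilde q\in\mathcal Q(x)\cap n^{-1/2}\mathbb Z^d$ with $|\tilde q-q|\le2d/\sqrt n$. Once $\sqrt n\min_i\rho_i\ge2k$, we also have $\tilde q_i\le k\le x_i+\sqrt n\,\rho_i$, so $\tilde q\in\mathcal Q^n(x)$. ∎

## 5. Asymptotic convergence

We now prove Theorem 2.1. Let $n_0$ and $C_0$ be as in Lemma 3.2. Fix $\varepsilon>0$, and take $(g,\varrho)$ from Proposition 4.1. By Lemma 4.1, there is a finite $n_1\ge n_0$ such that

$$
|\mathcal H_ng(x)-\varrho|\le2\varepsilon\langle x\rangle^p\qquad\text{for }x\in\mathcal X^n,\ \ n_1\le n\le\infty. \tag{5.1}
$$

Let $n$ be in this range. Since $g$ is bounded, (2.8) shows that the long-run average cost of any admissible control equals

$$
\limsup_{T\to\infty}\frac1T\,\mathbb E\int_0^T\Big[L_n^{\hat Q^n(t)}g(\hat X^n(t))+r(\hat Q^n(t))\Big]\,dt. \tag{5.2}
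$$

### 5.1. The lower bound

Under every control, the integrand in (5.2) is at least $\mathcal H_ng(\hat X^n(t))\ge\varrho-2\varepsilon\langle\hat X^n(t)\rangle^p$. Lemma 3.2 gives

$$
\hat V^n(x)\ge\varrho-2C_0\varepsilon\qquad\text{for }x\in\mathcal X^n,\ \ n_1\le n\le\infty. \tag{5.3}
$$

### 5.2. The upper bound

We exhibit a control under which the integrand in (5.2) is at most $\varrho+2\varepsilon\langle\hat X^n(t)\rangle^p$. For finite $n$, choose at each state $x$ a minimizer in the definition of $\mathcal H_ng(x)$. This feedback rule is admissible, and (5.1) gives the bound.

For the diffusion, we use the standard device of switching with hysteresis, so that only equations with Lipschitz drift have to be solved. Set

$$
F(x,u):=L_\infty^qg(x)+r(q)-\mathcal H_\infty g(x),\qquad\text{where }q=(e\cdot x)^+u .
$$

This function is continuous on $\mathbb R^d\times\mathcal S$, and $\min_uF(x,u)=0$. Fix a dense sequence in $\mathcal S$, and let $v(x)$ be its first term $u$ with $F(x,u)<\varepsilon/2$. The map $v$ is Borel. Put $\tau_0:=0$. From time $\tau_k$, run (2.5) with the constant control $v(X_{\tau_k})$ until the first time $\tau_{k+1}$, possibly infinite, at which $F(X_t,v(X_{\tau_k}))=\varepsilon$.

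Suppose that $\tau_k\uparrow\tau<\infty$ along some path. By Gronwall's inequality, $X$ and its drift are bounded on $[0,\tau)$, so $|X_{\tau_{k+1}}-X_{\tau_k}|\to0$. But $F(\cdot,v(X_{\tau_k}))$ changes by at least $\varepsilon/2$ between these two points. This contradicts the uniform continuity of $F$ on compact sets.

The control $U$ is therefore defined for all times. It is right-continuous and adapted to $W$, hence admissible, and it satisfies $F(X_t,U_t)\le\varepsilon$. Together with (4.1), this gives the required bound on the integrand.

In both cases, Lemma 3.2 yields

$$
\hat V^n(x)\le\varrho+2C_0\varepsilon\qquad\text{for }x\in\mathcal X^n,\ \ n_1\le n\le\infty. \tag{5.4}
$$

By (5.3) and (5.4), these values are finite, and

$$
|\hat V^n(x)-\varrho_*(x')|\le4C_0\varepsilon\qquad\text{for }x\in\mathcal X^n,\ \ x'\in\mathbb R^d,\ \ n_1\le n\le\infty .
$$

The constant $C_0$ does not depend on $\varepsilon$, and $\varepsilon$ is arbitrary. The case $n=\infty$ shows that $\varrho_*$ is constant, and the case of finite $n$ gives the uniform convergence. This proves Theorem 2.1. ∎

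**Remark 5.1.** Section 3 of [2] also allows relaxed controls for the diffusion, with values in the probability measures on $\mathcal S$. The pointwise inequalities behind Lemma 3.2 and (5.3) can be integrated over $u$, so (5.3) holds for relaxed controls too. The control used for (5.4) is an ordinary one. Hence both conventions give the same $\varrho_*$.

## 6. Conclusion

The convergence of the ergodic values follows from the contraction inequality (3.1) and the Gaussian bounds (2.9). The proof also supplies policies. For $n\ge n_1$, the feedback rule of Section 5.2 is within $4C_0\varepsilon$ of optimal, so letting $\varepsilon$ decrease slowly with $n$ gives asymptotically optimal stationary Markov policies.

Positivity of all abandonment rates, which is also assumed in [2], enters only through Lemma 3.1. It would be interesting to know whether a similar inequality holds for networks with several server pools.
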